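\documentclass[11pt,parskip=half]{scrartcl}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,tikz-cd,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{facts}[theorem]{Facts}

\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\kk}{\mathrm k}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathbb X}
\newcommand{\hT}{\widehat{\mathbb T}}
\newcommand{\oT}{\overline{\mathbb T}}
\newcommand{\Mod}{\mathsf{Mod}\,}
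\newcommand{\limone}{\lim\nolimits^1}
\newcommand{\PP}[1]{\ensuremath{(\mathrm P_{#1})}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\title{Cauchy completions of $\V$-normed triangulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}{\small
We investigate when the completion of a triangulated category along the Cauchy sequences of a Lawvere norm is again triangulated. The norm may be archimedean or take its values in a quantale, and no enhancement of the category is assumed. The answer is governed by one condition, the vanishing of $\limone$, imposed on objects, on morphisms, or on composable pairs of morphisms. For objects it is necessary for the completion to carry any triangulation. For morphisms it is necessary and sufficient for the colimits of Cauchy sequences of distinguished triangles to satisfy Verdier's first three axioms. For composable pairs it yields the octahedral axiom as well.

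As consequences, we extend Neeman's completion theorem from good metrics to all these norms, and we obtain a converse and an enhancement-free version of the completion theorem of Krause and Keller. We also prove that every tame triangulated persistence category has a canonical triangulated completion with respect to its interleaving distance.}
\end{abstract}

{\small{\em Mathematics Subject Classification:} 18G80, 18A35; 18D20, 54E35, 55N31.

{\em Keywords:} quantale, normed category, Cauchy sequence, Cauchy completion, triangulated category, octahedral axiom, phantom morphism, persistence category, interleaving distance.}

{\footnotesize\tableofcontents}

\section{Introduction}

In a triangulated category $\T$, the cone of a morphism may be thought of as the difference between its codomain and its domain. Suppose that $x\mapsto\|x\|\in[0,\infty]$ is an isomorphism-invariant function on the objects, with
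\begin{equation}\label{objectnorm}
0\geq\|0\|\qquad\text{and}\qquad\|x\|+\|z\|\geq\|y\|
\end{equation}
for all distinguished triangles $x\to y\to z\to\Sigma x$. Just as a norm on an abelian group induces a metric, the formula $|f|=\|\cone f\|$ then makes $\T$ a normed category in the sense of Lawvere \cite{Lawvere73}. The completion of a normed abelian group is an abelian group. Is the completion of $\T$ a triangulated category?

Clementino, Hofmann and Tholen \cite{CHT} have developed the theory of Cauchy sequences and their colimits for categories normed in a commutative quantale $\V$; see also \cite{Kubis17,HT25}. They generate their cocompletion from the colimits of Cauchy sequences of representable presheaves. In our situation these colimits form an additive category $\hT$, the {\em Cauchy completion} of $\T$. It comes with an evident class of {\em Cauchy triangles}, the colimits of Cauchy sequences of distinguished triangles. But cones are not functorial. So it is not clear that a Cauchy triangle is determined by its first morphism, let alone that octahedra can be made to converge. There are two principal results on this problem.
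\begin{itemize}
\item Neeman \cite{Neeman18,Neeman20} considers {\em good metrics}, which are real-valued and non-archimedean. He proves that the Cauchy triangles triangulate the compactly supported part $\mathfrak S(\T)$ of $\hT$. No enhancement is needed, but $\mathfrak S(\T)$ may be much smaller than $\hT$ and need not contain $\T$.
\item Krause \cite{Krause20,Krause23} works with a notion of Cauchy sequence defined without a metric. He triangulates the completion under a condition called {\em phantomlessness}, provided that $\T$ is algebraic or, as in Keller's appendix to \cite{Krause20}, has a morphic enhancement. The enhancement is used to select the distinguished triangles.
\end{itemize}
For recent applications of these ideas we refer to \cite{CNS26}.

Krause's Cauchy sequences turn out to be exactly those of a quantale-valued norm (Examples \ref{normexamples}), so that the setting of \cite{CHT} covers both theories. In this setting we consider $\hT$, or any subcategory $\X$ closed under suspensions and Cauchy triangles, and we ask that
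\[
\PP{\ell}\qquad\qquad\limone_n\Hom(a^n_\bullet,B_\bullet)=0
\]
whenever $\colim_n a^n_\bullet$ and $B_\bullet$ are chains of $\ell$ composable morphisms in $\X$, with the chains $a^n_\bullet$ lying in $\T$. Condition \PP0 is Krause's phantomlessness. Our main results, none of which assumes an enhancement, are the following.
\begin{itemize}
\item If $\X$ contains $\T$ and admits any triangulation, then \PP0 holds (Theorem \ref{P0necessary}).
\item The Cauchy triangles of $\X$ satisfy Verdier's axioms (TR1)--(TR3) if, and only if, \PP1 holds (Theorems \ref{main} and \ref{P1necessary}).
\item If \PP2 holds, then the Cauchy triangles make $\X$ a triangulated category (Theorem \ref{main}).
\end{itemize}
Thus Krause's condition replaces the enhancement once it is imposed on composable pairs instead of objects. One gap remains: we do not know whether \PP1 alone yields the octahedral axiom (Problem \ref{problem}).

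Sections 2 and 3 introduce $\V$-normed triangulated categories and show that cones preserve the Cauchy property. In Section 4 we rewrite the octahedral axiom as the solvability of three {\em linear} equations in one unknown morphism. This makes it accessible to a limit argument, with no need to arrange octahedra in a sequence. We start from the well-known form of the axiom in terms of homotopy pushouts (\cite[Section 1.4]{Neeman01}, \cite{Hubery}). Lifting criteria for the octahedral axiom are also studied by He and Le \cite{HeLe26}, who show that the axiom passes to modules over separable ring objects. An early passage to the limit in Verdier's axioms, for finite hom-sets, is \cite[Proposition 2.2.15]{BBD82}.

The main results are proved in Sections 5 and 6. In Sections 7 and 8 we verify \PP2 in two kinds of situations and show:
\begin{itemize}
\item For every $\V$-normed triangulated category, the objects of $\hT$ that are eventually constant on all Cauchy sequences form a triangulated category. Neeman's theorem follows, with the ultrametric inequality removed (Theorem \ref{Wtheorem} and Corollary \ref{Neemancor}).
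\item Every tame triangulated persistence category has a canonical triangulated completion with respect to its interleaving distance (Theorem \ref{flowtheorem}). The theorem fails without tameness (Example \ref{nontame}).
\end{itemize}
Triangulated persistence categories were introduced by Biran, Cornea and Zhang \cite{BCZ23} for use in symplectic topology, and their norms are typically archimedean. Metric completeness of interleaving distances is treated in \cite{Cruz19,KZ25}, and idempotent completions in \cite{Miller25}. To our knowledge, no triangulation of the metric completion has been available without an enhancement.

In the appended Sections 9 and 10 we show that the norm of \cite{CHT} on the completion is compatible with the Cauchy triangles, and that \PP0 does not imply \PP1.

\section{$\V$-normed triangulated categories}

Let $\V=(\V,\leq,\otimes,\kk)$ be a commutative unital quantale. Following \cite{CHT}, a {\em $\V$-norm} on a category assigns to each morphism $f$ an element $|f|\in\V$, with $\kk\leq|1_x|$ and $|f|\otimes|g|\leq|gf|$. A sequence $(s_{m,n}:x_m\to x_n)_{m\leq n}$ is {\em Cauchy} if
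\[
\kk\leq\bigvee_N\;\bigwedge_{n\geq m\geq N}|s_{m,n}|.
\]
For the Lawvere quantale $\mathcal R_+=([0,\infty],\geq,+,0)$ we write all inequalities in the natural order.

Throughout, $\T$ is a small triangulated category whose suspension $\Sigma$ is an automorphism. It is linear over a commutative ring $R$, which may always be taken to be $\mathbb Z$.

\begin{definition}
We call $\T$ a {\em $\V$-normed triangulated category} if it carries a $\V$-norm such that, with $\|z\|:=|0\to z|$, the following hold:
\begin{itemize}
\item[(N1)] $|f|=\|z\|$ for every distinguished triangle $x\xrightarrow{f}y\to z\to\Sigma x$;
\item[(N2)] $\Sigma$ and $\Sigma^{-1}$ preserve Cauchy sequences;
\item[(N3)] $\V=\mathcal R_+$, or the norm is {\em thick}, that is, $\|x\oplus y\|\leq\|x\|$ in $\V$ for all $x,y$.
\end{itemize}
\end{definition}

\begin{facts}\label{normfacts}
(1) By (N1), the function $\|\text{-}\|$ is invariant under isomorphisms, one has $\kk\leq\|0\|$, and $\|x\|\otimes\|z\|\leq\|y\|$ holds for every distinguished triangle $x\to y\to z\to\Sigma x$. Conversely, by the octahedral axiom, any function with these properties defines a $\V$-norm satisfying (N1).

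(2) Subsequences of Cauchy sequences are Cauchy. A sequence $s$ is also Cauchy if there are Cauchy sequences $s^1,\dots,s^r$ with $|s^1_{m,n}|\otimes\dots\otimes|s^r_{m,n}|\leq|s_{m,n}|$ for all $m\leq n$. Indeed, the meets in the Cauchy condition increase with $N$, and $\otimes$ preserves joins.

(3) A triangular matrix $\left(\begin{smallmatrix}f&0\\d&g\end{smallmatrix}\right)$ is the composite of $1\oplus g$, an isomorphism, and $f\oplus1$. Its norm therefore lies above $|f|\otimes|g|$ in $\V$. By (2), a sequence of such matrices is Cauchy as soon as its two diagonal sequences are.

(4) For $\V=\mathcal R_+$, condition (N2) means that for every $\varepsilon>0$ there is $\eta>0$ such that $\|z\|<\eta$ implies $\|\Sigma^{\pm1}z\|<\varepsilon$. This is clearly sufficient. If it fails, say for $\Sigma$, choose $z_n$ with $\|z_n\|\leq2^{-n}$ and $\|\Sigma z_n\|\geq\varepsilon$. The sums $z_0\oplus\dots\oplus z_n$ then form a Cauchy sequence whose suspension is not Cauchy.
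\end{facts}

\begin{examples}\label{normexamples}
(1) A {\em good metric} \cite{Neeman20} is a sequence of extension-closed full subcategories $B_n\ni0$ with $B_1=\T$ and $\Sigma^{-1}B_{n+1}\cup B_{n+1}\cup\Sigma B_{n+1}\subseteq B_n$. It gives the $\mathcal R_+$-norm $\|z\|=\inf\{1/n\mid z\in B_n\}$, which satisfies (\ref{objectnorm}) even with the maximum in place of the sum.

(2) Let $\V$ be the powerset of $\mathrm{ob}\,\T$, with $\otimes=\cap$, and put
\[
\|z\|=\{t\mid\T(t,z)=0\}.
\]
This is a thick $\V$-norm. A sequence $s$ is Cauchy precisely when for every $t$ there is $N$ with $\T(t,\cone s_{m,n})=0$ for all $n\geq m\geq N$. By the long exact sequence, this says that each sequence $(\T(t,x_n))_n$ is eventually constant. These are the Cauchy sequences of Krause \cite{Krause20}, and (N2) is clear. We refer to this norm as {\em Krause's norm}.

(3) For the terminal quantale, all sequences are Cauchy.

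(4) Archimedean examples arise from flows, which we treat in Section 8.
\end{examples}

\section{Cauchy triangles}

From now on $\T$ is $\V$-normed. We write $\Mod\T$ for the abelian category of {\em modules}, that is, of additive functors $\T^{\mathrm{op}}\to\mathsf{Ab}$; their values are $R$-modules. The objects of $\T$ are identified with the representable modules, which are finitely presented and projective. Thus $X(t)=\Hom(t,X)$, and $\Sigma$ extends to $\Mod\T$. By a theorem of Freyd \cite{Freyd66}, the finitely presented modules form an abelian subcategory in which the objects of $\T$ are injective.

\begin{definition}
The {\em Cauchy completion} $\hT$ is the full subcategory of $\Mod\T$ formed by the colimits of Cauchy sequences in $\T$. A {\em Cauchy triangle}
\[
X\xrightarrow{u}Y\xrightarrow{v}Z\xrightarrow{w}\Sigma X
\]
is a triangle isomorphic to the colimit of a sequence of distinguished triangles of $\T$ whose three sequences of vertices are Cauchy. A non-empty full replete subcategory $\X$ of $\hT$ is {\em closed} if it is stable under $\Sigma^{\pm1}$ and contains, with two vertices of a Cauchy triangle, also the third.
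\end{definition}

For a good metric, $\hT$ is Neeman's category $\mathfrak L(\T)$, and for Krause's norm it is Krause's sequential completion. Of course, $\hT$ is closed in itself.

By an {\em $\ell$-chain} $A_\bullet$ we mean a diagram $A_0\to\dots\to A_\ell$. Morphisms of chains are commutative ladders. A {\em presentation} of a chain of modules is a sequence of chains in $\T$ having it as its colimit.

\begin{facts}\label{indfacts}
(1) Since objects of $\T$ are finitely presented, every morphism from a chain in $\T$ to a presented chain factors through a stage of the presentation. Likewise, if each vertex of a chain is given as the colimit of a sequence in $\T$, then suitable subsequences assemble to a presentation of the chain. In particular, every chain in $\hT$ has a presentation by Cauchy sequences.

(2) The modules in $\hT$ are cohomological, since sequential colimits are exact.

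(3) Call a triangle $\Delta$ of modules {\em locally distinguished} if its long sequence is exact and if, for every distinguished triangle $\delta$ of $\T$, each commutative square from the first morphism of $\delta$ to the first morphism of $\Delta$ extends to a morphism $\delta\to\Delta$. By (1) and (TR3) for $\T$, every colimit of a sequence of distinguished triangles is locally distinguished.

(4) By (N2) and Facts \ref{normfacts}(3), Cauchy triangles are stable under rotation in both directions, and the split triangles of $\hT$ are Cauchy. Hence closed subcategories are additive.
\end{facts}

\begin{proposition}\label{cones}
Let $(u_n:x_n\to y_n)_n$ be a morphism of Cauchy sequences. After passing to a subsequence, it extends to a sequence of distinguished triangles $x_n\to y_n\to z_n\to\Sigma x_n$ with $(z_n)_n$ Cauchy. Hence the Cauchy triangles of any closed subcategory satisfy {\em(TR1)} and {\em(TR2)}.
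\end{proposition}

\begin{proof}
Choose distinguished triangles $\delta_n$ on the $u_n$, and write $f_{m,n}$ and $g_{m,n}$ for the connecting morphisms of $(x_n)$ and $(y_n)$.

First let $\V=\mathcal R_+$. By (N2) we may assume $|g_{n,n+1}|+|\Sigma f_{n,n+1}|\leq2^{-n}$. The $3\times3$ lemma \cite[Proposition 1.1.11]{BBD82} provides a morphism $(f_{n,n+1},g_{n,n+1},h_n):\delta_n\to\delta_{n+1}$ whose three cones form a distinguished triangle. Then $|h_n|\leq2^{-n}$, so that $(z_n)$ is Cauchy.

Now let the norm be thick. We choose the third components arbitrarily. By Facts \ref{normfacts}(2) it suffices to show that {\em every} morphism $(f,g,h)$ of distinguished triangles satisfies
\begin{equation}\label{five}
(|g|\otimes|\Sigma f|)^{\otimes3}\leq|h|.
\end{equation}
Split each of the two triangles $x\xrightarrow{u}y\to z\to\Sigma x$ into the short exact sequences
\[
\ker u\rightarrowtail x\twoheadrightarrow\im u,\qquad\im u\rightarrowtail y\twoheadrightarrow\coker u,\qquad\coker u\rightarrowtail z\twoheadrightarrow\ker\Sigma u
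\]
of finitely presented modules. The induced morphism on $\im u$ has its kernel contained in $\ker g$, and its cokernel is a quotient of $\coker f$. Three applications of the snake lemma now give a three-step filtration of $\ker h$ whose factors are subquotients of $\ker g$, $\coker f$ and $\ker\Sigma f$. They also give one of $\coker h$ whose factors are subquotients of $\coker g$, $\ker\Sigma g$ and $\coker\Sigma f$. The object $e=\cone h$ is an extension of $\Sigma\ker h$ by $\coker h$. So it has a filtration $0=M_0\subseteq\dots\subseteq M_6=e$ with $M_i/M_{i-1}$ a subquotient of an object $c_i$, where three of the $c_i$ equal $\cone g$ and three equal $\cone\Sigma f$. All modules involved are finitely presented.

We construct morphisms $e=e_0\to e_1\to\dots\to e_6$ in $\T$ such that $e\to e_i$ annihilates $M_i$. The image of $M_i$ in $e_{i-1}$ is a quotient of $M_i/M_{i-1}$, and hence the image of a morphism $M\to e_{i-1}$ with $M\subseteq c_i$ finitely presented. By injectivity this morphism extends to $c_i\to e_{i-1}$, and we let $e_i$ be the cone of the extension. Then $\Sigma^{-1}e_{i-1}\to\Sigma^{-1}e_i$ has cone $c_i$, while the composite $\Sigma^{-1}e\to\Sigma^{-1}e_6$ is zero. Therefore
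\[
\|c_1\|\otimes\dots\otimes\|c_6\|\leq\|\Sigma^{-1}e_6\oplus e\|\leq\|e\|,
\]
which is (\ref{five}).
\end{proof}

\section{The octahedral axiom as a linear condition}

A {\em diagonal} of a morphism $c:A_\bullet\to B_\bullet$ of $\ell$-chains is a morphism $\theta:A_\ell\to B_0$ such that each $c_i$ equals the composite
\[
A_i\to A_\ell\xrightarrow{\theta}B_0\to B_i.
\]
If $c$ has a diagonal, then so has every morphism of chains that factors through $c$.

Axiom (TR3) asks for a diagonal of $1$-chains. Indeed, given triangles $(u,v,w)$ and $(u',v',w')$ and a commutative square $(a,b):u\to u'$, the triple $(a,b,\theta)$ is a morphism of triangles precisely when $\theta$ is a diagonal of
\begin{equation}\label{square}
\begin{tikzcd}
Y\ar[r,"v"]\ar[d,"v'b"'] & Z\ar[d,"\Sigma a\cdot w"]\\
Z'\ar[r,"w'"'] & \Sigma X'.
\end{tikzcd}
\end{equation}
We now show that (TR4) asks for a diagonal of $2$-chains.

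We use (TR4) in the following form. Let $a:A\to B$ and $b:B\to D$ be given, together with distinguished triangles $(a,i_a,p_a)$, $(b,i_b,p_b)$ and $(ba,i_{ba},p_{ba})$, with third vertices $C_a$, $C_b$ and $C_{ba}$. Then there are $\varphi:C_a\to C_{ba}$ and $\psi:C_{ba}\to C_b$ such that $(\varphi,\psi,\Sigma i_a\cdot p_b)$ is distinguished and
\begin{equation}\label{octa}
\varphi i_a=i_{ba}b,\qquad p_{ba}\varphi=p_a,\qquad\psi i_{ba}=i_b,\qquad p_b\psi=\Sigma a\cdot p_{ba}.
\end{equation}

\begin{proposition}\label{linear}
In the presence of {\em(TR1)--(TR3)}, axiom {\em(TR4)} is equivalent to the following condition: for any three distinguished triangles
\begin{align*}
\Delta_1:&\quad X\xrightarrow{\binom{f}{-g}}Y\oplus Z\xrightarrow{(g'\;f')}E\xrightarrow{\;\partial\;}\Sigma X,\\
\Delta_2:&\quad X\xrightarrow{\;f\;}Y\xrightarrow{\;i\;}C\xrightarrow{\;p\;}\Sigma X,\\
\Delta_3:&\quad Z\xrightarrow{\;f'\;}E\xrightarrow{\;j\;}C'\xrightarrow{\;q\;}\Sigma Z,
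\end{align*}
the commutative ladder
\begin{equation}\label{ladder}
\begin{tikzcd}
Y\ar[r,"g'"]\ar[d,"i"'] & E\ar[r,"j"]\ar[d,"\partial"] & C'\ar[d,"q"]\\
C\ar[r,"p"'] & \Sigma X\ar[r,"\Sigma g"'] & \Sigma Z
\end{tikzcd}
\end{equation}
has a diagonal. That is, some $\theta:C'\to C$ satisfies $\theta jg'=i$, $\;p\theta j=\partial$ and $\Sigma g\cdot p\theta=q$.
\end{proposition}

\begin{proof}
The ladder commutes because all composites around its two squares vanish. We compare both statements with the following one, for all $\Delta_1$ and $\Delta_2$ as above:
\begin{itemize}
\item[(H)] there is $\varphi:E\to C$ with $\varphi g'=i$ and $p\varphi=\partial$ such that $(f',\varphi,\Sigma g\cdot p)$ is distinguished.
\end{itemize}

{\em (TR4) implies (H).} Apply (TR4) to $a=\binom{f}{-g}$ and $b=(1\;0):Y\oplus Z\to Y$, using $\Delta_1$, $\Delta_2$ and the rotated split triangle $(b,0,\binom{0}{-1})$. The equations (\ref{octa}) give $\varphi g'=i$, $p\varphi=\partial$ and $\psi=\Sigma g\cdot p$. The resulting distinguished triangle $(\varphi,\Sigma g\cdot p,-\Sigma f')$ is a rotation of the required one.

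{\em (H) implies (TR4).} Given $a$ and $b$ with their triangles, choose a distinguished triangle
\[
B\xrightarrow{\binom{b}{-i_a}}D\oplus C_a\xrightarrow{(g'\;f')}E\xrightarrow{\;\partial\;}\Sigma B.
\]
By (H) there is $\psi:E\to C_b$ with $\psi g'=i_b$ and $p_b\psi=\partial$ such that $(f',\psi,\Sigma i_a\cdot p_b)$ is distinguished. The triangle $(\binom{i_a}{-b},(f'\;g'),-\partial)$ is isomorphic to the chosen one. Applying (H) to it and to $(i_a,p_a,-\Sigma a)$, we get $\rho:E\to\Sigma A$ with $\rho f'=p_a$ and $\Sigma a\cdot\rho=\partial$ such that $(g',\rho,-\Sigma(ba))$ is distinguished. So $(ba,g',\rho)$ is distinguished, and up to isomorphism it is the given triangle on $ba$. Since $f'i_a=g'b$, the morphisms $\varphi=f'$ and $\psi$ satisfy (\ref{octa}).

{\em (H) yields a diagonal.} By (TR3), the identity on $f'$ extends to a morphism from $\Delta_3$ to $(f',\varphi,\Sigma g\cdot p)$. Its third component $\theta$ satisfies $\theta j=\varphi$ and $\Sigma g\cdot p\theta=q$.

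{\em A diagonal yields (H).} It suffices to show that every diagonal $\theta$ is invertible, since then $\varphi=\theta j$ makes $(f',\varphi,\Sigma g\cdot p)$ isomorphic to $\Delta_3$. We argue with generalized elements, that is, with morphisms from a fixed object.

Let $\theta c'=0$. Then $qc'=0$, so $c'=je$ for some $e$. From $\partial e=p\theta c'=0$ we get $e=g'y+f'z$, and hence $c'=jg'y$. Now $iy=\theta c'=0$ gives $y=fx$. Therefore $c'=jg'fx=jf'gx=0$.

Next let $c$ be an element of $C$. Since $\Sigma f'\cdot\Sigma g\cdot pc=\Sigma g'\cdot\Sigma f\cdot pc=0$, we have $\Sigma g\cdot pc=qc'$ for some $c'$. After subtracting $\theta c'$ from $c$ we may assume $\Sigma g\cdot pc=0$. As also $\Sigma f\cdot pc=0$, we get $pc=\partial e$ for some $e$. After subtracting $\theta je$ we may assume $pc=0$. But then $c=iy=\theta jg'y$ for some $y$. So $\theta$ is bijective on generalized elements, and hence invertible.
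\end{proof}

\section{Triangulating the Cauchy completion}

For a tower $G_0\leftarrow G_1\leftarrow\cdots$ of abelian groups with connecting maps $\pi$, the condition $\limone G_n=0$ says that every sequence $(d_n)\in\prod_nG_n$ has the form $d_n=e_n-\pi e_{n+1}$. It depends only on the pro-isomorphism class of the tower and is inherited by quotients and extensions. It holds for Mittag-Leffler towers, that is, when for each $n$ the images of the maps $G_m\to G_n$ stabilize.

\begin{definition}
A closed subcategory $\X$ of $\hT$ satisfies \PP{\ell} if
\[
\limone_n\Hom(a^n_\bullet,B_\bullet)=0
\]
for all $\ell$-chains $A_\bullet$ and $B_\bullet$ in $\X$, where $(a^n_\bullet)_n$ is a presentation of $A_\bullet$.
\end{definition}

Different presentations give pro-isomorphic towers, so the choice is irrelevant. Appending identity morphisms to the chains shows \PP2$\Rightarrow$\PP1$\Rightarrow$\PP0.

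\begin{lemma}\label{localglobal}
Let $\X$ be closed and satisfy \PP{\ell}, where $\ell\in\{1,2\}$. A morphism $A_\bullet\to B_\bullet$ of $\ell$-chains in $\X$ has a diagonal as soon as every composite $t_\bullet\to A_\bullet\to B_\bullet$ with $t_\bullet$ in $\T$ has one.
\end{lemma}

\begin{proof}
Choose a presentation $(a^n_\bullet)_n$ of $A_\bullet$ by Cauchy sequences. By Proposition \ref{cones} we may assume that there is a Cauchy sequence of distinguished triangles $a_0^n\to a_\ell^n\xrightarrow{\kappa}c^n\to\Sigma a_0^n$. Its colimit lies in $\X$. Let $G_n\subseteq\Hom(a^n_\ell,B_0)$ be the group of diagonals of the zero morphism $a^n_\bullet\to B_\bullet$. We claim that $\limone G_n=0$.

For $1\leq i\leq\ell$, rotating a Cauchy triangle gives an exact sequence $F_i\xrightarrow{m_i}B_0\to B_i$ in $\X$. Since $B_0$ is cohomological, every $\theta\in G_n$ has the form $\gamma\kappa$ with $\gamma:c^n\to B_0$.

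If $\ell=1$, then $\theta$ also lifts along $m_1$. Hence $(\lambda,\gamma)\mapsto\gamma\kappa$ maps the tower of morphisms from $a_1^n\xrightarrow{\kappa}c^n$ to $F_1\xrightarrow{m_1}B_0$ onto the tower $(G_n)$.

If $\ell=2$, write $\alpha:a_1^n\to a_2^n$ and consider the tower of all ladders
\[
\begin{tikzcd}[column sep=large]
a_1^n\ar[r,"\binom10"]\ar[d,"\lambda"'] & a_1^n\oplus a_2^n\ar[r,"(\kappa\alpha\;\;\kappa)"]\ar[d] & c^n\ar[d,"\gamma"]\\
F_1\ar[r,"\binom10"'] & F_1\oplus F_2\ar[r,"(m_1\;m_2)"'] & B_0.
\end{tikzcd}
\]
For such a ladder, $\theta=\gamma\kappa$ vanishes on $a_0^n$, satisfies $\theta\alpha=m_1\lambda$, and factors through $(m_1\;m_2)$. These three properties show $\theta\in G_n$. Conversely, for $\theta=\gamma\kappa\in G_n$ we can write $\theta\alpha=m_1\lambda$ and $\theta=m_2\lambda'$, and then $(\lambda,\lambda\oplus\lambda',\gamma)$ is a ladder.

In both cases $(G_n)$ is a quotient of a tower to which \PP{\ell} applies, and the claim follows.

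Now choose a diagonal $\theta_n$ of each composite $a^n_\bullet\to A_\bullet\to B_\bullet$, and let $s_n:a^n_\ell\to a^{n+1}_\ell$ be the connecting morphism. Then $\theta_n-\theta_{n+1}s_n$ lies in $G_n$, so it equals $e_n-e_{n+1}s_n$ for suitable $e_n\in G_n$. The diagonals $\theta_n-e_n$ are compatible and induce the required morphism $A_\ell\to B_0$.
\end{proof}

We can now prove the central theorem.

\begin{theorem}\label{main}
Let $\T$ be a $\V$-normed triangulated category and $\X$ a closed subcategory of $\hT$.
\begin{itemize}
\item[{\em(1)}] If $\X$ satisfies \PP1, then its Cauchy triangles satisfy {\em(TR1)--(TR3)}.
\item[{\em(2)}] If $\X$ satisfies \PP2, then its Cauchy triangles make it a triangulated category.
\end{itemize}
\end{theorem}

\begin{proof}
(1) By Proposition \ref{cones}, only (TR3) is at issue. Let $\Delta=\colim\delta_n$ be a Cauchy triangle in $\X$, let $\Delta'$ be any locally distinguished triangle in $\X$, and let $(a,b)$ be a commutative square between their first morphisms. The restriction of $(a,b)$ to $\delta_n$ extends to a morphism $\delta_n\to\Delta'$. In other words, the restriction of (\ref{square}) to the second morphism $v_n$ of $\delta_n$ has a diagonal. Every morphism from a $1$-chain in $\T$ to $v$ factors through some $v_n$. So (\ref{square}) has a diagonal by Lemma \ref{localglobal}.

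(2) Let $\Delta_1,\Delta_2,\Delta_3$ be Cauchy triangles in $\X$ as in Proposition \ref{linear}. By Lemma \ref{localglobal} it suffices to find a diagonal for the composite of (\ref{ladder}) with any morphism $t_\bullet\to(Y\to E\to C')$ from a chain in $\T$.

The part $(t_1\to t_2)\to(E\to C')$ of this morphism factors through a stage
\[
\delta_3:\quad z\xrightarrow{f_0'}e\xrightarrow{j_0}c'\xrightarrow{q_0}\Sigma z
\]
of a sequence of distinguished triangles with colimit $\Delta_3$. Let $(\zeta,\epsilon,\gamma'):\delta_3\to\Delta_3$ be the colimit morphism. Put $y=t_0$, let $\eta:y\to Y$ be the given morphism, and let $g_0'$ be the composite $y\to t_1\to e$. Then $\epsilon g_0'=g'\eta$. In $\T$ we choose, one after the other, distinguished triangles
\[
\delta_1:\;x\xrightarrow{\binom{f_0}{-g_0}}y\oplus z\xrightarrow{(g_0'\;f_0')}e\xrightarrow{\partial_0}\Sigma x,\qquad
\delta_2:\;x\xrightarrow{f_0}y\xrightarrow{i_0}c\xrightarrow{p_0}\Sigma x.
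\]
The rotation of $\Delta_1$ is locally distinguished, so there is a morphism $(\xi,\eta\oplus\zeta,\epsilon):\delta_1\to\Delta_1$. In particular $f\xi=\eta f_0$ and $g\xi=\zeta g_0$. As $\Delta_2$ is locally distinguished, there is also a morphism $(\xi,\eta,\gamma):\delta_2\to\Delta_2$. Consequently
\[
(i,\partial,q)\cdot(\eta,\epsilon,\gamma')=(\gamma,\Sigma\xi,\Sigma\zeta)\cdot(i_0,\partial_0,q_0)
\]
as morphisms of chains from $y\to e\to c'$ to $C\to\Sigma X\to\Sigma Z$. Here $(i_0,\partial_0,q_0)$ is the ladder (\ref{ladder}) for $\delta_1,\delta_2,\delta_3$. It has a diagonal, by Proposition \ref{linear} applied in $\T$. Our composite factors through it and so has a diagonal too.

Hence (\ref{ladder}) has a diagonal, and Proposition \ref{linear}, now applied in $\X$, gives (TR4).
\end{proof}

The resulting triangles depend only on the subcategory $\X$ of $\Mod\T$, and they agree with those supplied by any enhancement.

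\begin{corollary}\label{comparison}
Let $\X$ be closed and satisfy \PP1.
\begin{itemize}
\item[{\em(1)}] Every locally distinguished triangle in $\X$ is a Cauchy triangle.
\item[{\em(2)}] Let $F:\T\to\mathbb K$ be an exact functor, and let $\mathbb Y$ be a triangulated subcategory of $\mathbb K$ which the functor $H:K\mapsto\mathbb K(F-,K)$ maps into $\X$. Then $H$ takes the distinguished triangles of $\mathbb Y$ to Cauchy triangles.
\item[{\em(3)}] If $\T\subseteq\X$, then no class other than that of the Cauchy triangles can make $(\X,\Sigma)$ a triangulated category with $\T$ as a triangulated subcategory.
\end{itemize}
\end{corollary}

\begin{proof}
(1) Given $\Delta'$, take a Cauchy triangle $\Delta$ on its first morphism. The proof of Theorem \ref{main}(1) yields a morphism $(1,1,\theta):\Delta\to\Delta'$, and $\theta$ is invertible by the five lemma.

(2) By (TR3) in $\mathbb K$, the images under $H$ of distinguished triangles are locally distinguished.

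(3) By (2), all triangles of such a class are Cauchy. Conversely, by (TR3) for Cauchy triangles and the five lemma, a Cauchy triangle is isomorphic to any member of the class with the same first morphism.
\end{proof}

\section{Necessity of the conditions}

The two steps of the next proof reflect Boardman's analysis of $\limone$ by means of the filtration by images \cite{Boardman99}.

\begin{theorem}\label{P0necessary}
If a closed subcategory $\X$ of $\hT$ contains $\T$ and admits any structure of a triangulated category, then it satisfies \PP0.
\end{theorem}

\begin{proof}
Let $X,Y\in\X$, let $(\gamma_n:x_n\to X)_n$ be the colimit cocone of a sequence $s$ in $\T$, and put $K_n=\ker\gamma_n$. Embed $\gamma_n$ in a distinguished triangle $F'\to F\to x_n\to X$ of the given structure. Since $\T\subseteq\X$, this is an exact sequence of modules, so $K_n$ is the image of $F\to x_n$. The exactness of $\Hom(-,Y)$ on this triangle now shows:
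\begin{itemize}
\item[(a)] every morphism $K_n\to Y$ extends to $x_n$;
\item[(b)] every morphism $x_n\to Y$ vanishing on $K_n$ factors through $\gamma_n$.
\end{itemize}
Let morphisms $d_n:x_n\to Y$ be given. Each element of $K_m$ is annihilated by $s_{m,n}$ for all large $n$. Hence $\sum_{n\geq m}d_ns_{m,n}$ is a well-defined morphism $K_m\to Y$, and by (a) it extends to some $b_m:x_m\to Y$. The morphism $d_m-b_m+b_{m+1}s_{m,m+1}$ vanishes on $K_m$. By (b) it equals $\alpha_m\gamma_m$ for some $\alpha_m:X\to Y$. With
\[
e_m=b_m-(\alpha_0+\dots+\alpha_{m-1})\gamma_m
\]
we obtain $e_m-e_{m+1}s_{m,m+1}=d_m$. Thus $\limone Y(x_n)=0$.
\end{proof}

Krause's Theorem 4.7 in \cite{Krause20} states that the sequential completion of an algebraic triangulated category is triangulated if it satisfies \PP0. Theorem \ref{P0necessary} turns this into an equivalence. It also shows that some hypothesis on $\hT$ is unavoidable. For example, let $\T$ be the category of perfect complexes over $\mathbb Z$, with all sequences Cauchy. Then $\hT$ has no triangulation, since the tower $\mathbb Z\xleftarrow{2}\mathbb Z\xleftarrow{2}\cdots$ has non-zero $\limone$.

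\begin{theorem}\label{P1necessary}
If the Cauchy triangles of a closed subcategory $\X$ satisfy {\em(TR3)}, then $\X$ satisfies \PP1.
\end{theorem}

\begin{proof}
Let $\delta_n=(u_n,v_n,w_n)$ and $\delta'_n=(u'_n,v'_n,w'_n)$ be Cauchy sequences of distinguished triangles, with colimits $\Delta$ and $\Delta'$ in $\X$. Write $h_n:z_n\to z_{n+1}$ and $h'_n:z'_n\to z'_{n+1}$ for the connecting morphisms of their third vertices, and $\gamma'_n:z'_n\to Z'$ for the colimit morphisms. We first show that $\limone$ vanishes on
\[
G_n=\{d:z_n\to Z'\mid dv_n=0,\;w'd=0\}\cong\Hom(\im w_n,\im v').
\]
Let $d_n\in G_n$ be given. The module $\coker v_n$ is finitely presented, and $\ker w'=\colim_m\ker w'_m$. So, after replacing $(\delta'_n)$ alone by a subsequence, we have $d_n=\gamma'_{n+1}\tilde d_n$ for some $\tilde d_n:z_n\to z'_{n+1}$ with $\tilde d_nv_n=0$ and $w'_{n+1}\tilde d_n=0$.

Modify the sequence $(\delta_n\oplus\delta'_n)_n$ by taking
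\[
\begin{pmatrix}h_n&0\\\tilde d_n&h'_n\end{pmatrix}
\]
as the third component of its $n$-th connecting morphism. This is still a sequence of distinguished triangles, and it is Cauchy by Facts \ref{normfacts}(3). Its colimit $\Delta''$ has first morphism $u\oplus u'$ and hence lies in $\X$. By (TR3), the projection $u\oplus u'\to u'$ extends to a morphism $\Delta''\to\Delta'$. Let $(e_n\;e'_n):z_n\oplus z'_n\to Z'$ be the restrictions of its third component. Then
\[
e_n\in G_n,\qquad e'_nv'_n=\gamma'_nv'_n,\qquad e_n=e_{n+1}h_n+e'_{n+1}\tilde d_n.
\]
Since $\tilde d_n$ factors through $v'_{n+1}$, we have $e'_{n+1}\tilde d_n=d_n$. So $d_n=e_n-e_{n+1}h_n$, as required.

By rotation and Proposition \ref{cones} it follows that $\limone\Hom(M_n,N)=0$ whenever $M_n$ is the image of the $n$-th stage of a Cauchy presentation of a morphism of $\X$, and $N$ is the image of a morphism of $\X$.

Now let $u':X'\to Y'$ and $\colim(u_n:x_n\to y_n)$ be any morphisms of $\X$, with $(u_n)$ part of a Cauchy sequence of distinguished triangles. There is an exact sequence of towers
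\[
0\to\Hom(x_n,\ker u')\oplus\Hom(\coker u_n,Y')\to\Hom(u_n,u')\to\Hom(\im u_n,\im u')\to0.
\]
Its last map is surjective because $x_n$ is projective and $Y'$ is cohomological. The three outer towers are of the type just treated, so $\limone\Hom(u_n,u')=0$.
\end{proof}

We have to leave two questions open.

\begin{problem}\label{problem}
Does \PP1 imply the octahedral axiom for the Cauchy triangles? Does \PP0 imply the existence of some triangulation of $\hT$ when $\T$ has no enhancement?
\end{problem}

\section{Neeman's theorem for arbitrary norms}

\begin{definition}
A non-empty class $\W$ of towers of $R$-modules is {\em admissible} if $\limone$ vanishes on it, and if it is closed under passage to subsequences and under levelwise kernels, cokernels and extensions.
\end{definition}

\begin{examples}\label{Wexamples}
(1) The {\em eventually constant} towers, whose connecting maps are invertible from some index on, form an admissible class.

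(2) Call a tower $(B_n)$ {\em essentially artinian} if for each $n$ some map $B_m\to B_n$ has artinian image. Such towers are Mittag-Leffler, and they are closed under subsequences, subtowers and quotients. For an extension $0\to A_n\to B_n\to C_n\to0$ of two of them and a given $n$, choose $l\geq m\geq n$ such that $A_m\to A_n$ and $C_l\to C_m$ have artinian images. Then so has $B_l\to B_n$. Hence this class is admissible.
\end{examples}

\begin{proposition}\label{Wprop}
Let $\W$ be admissible and $\X$ closed. Suppose that every object of $\X$ is the colimit of a Cauchy sequence $(x_n)$ such that $(Y(x_n))_n\in\W$ for all $Y\in\X$. Then $\X$ satisfies \PP{\ell} for all $\ell$ and is therefore triangulated by its Cauchy triangles.
\end{proposition}

\begin{proof}
By Facts \ref{indfacts}(1), every $\ell$-chain in $\X$ has a presentation $(a^n_\bullet)_n$ by subsequences of such sequences. The tower $\Hom(a^n_\bullet,B_\bullet)$ is the kernel of a morphism
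\[
\bigoplus_{i\leq\ell}B_i(a^n_i)\longrightarrow\bigoplus_{i<\ell}B_{i+1}(a^n_i)
\]
of towers in $\W$, and so it lies in $\W$. Now apply Theorem \ref{main}.
\end{proof}

\begin{theorem}\label{Wtheorem}
For every $\V$-normed triangulated category $\T$ and every admissible class $\W$, the full subcategory
\[
\hT_\W=\{Y\in\hT\mid(Y(x_n))_n\in\W\text{ for every Cauchy sequence }(x_n)\}
\]
is triangulated by its Cauchy triangles.
\end{theorem}

\begin{proof}
The subcategory contains $0$, and it is stable under $\Sigma^{\pm1}$ by (N2). For a Cauchy triangle $X\to Y\to Z\to\Sigma X$, the tower $Z(x_n)$ is an extension of the kernel of $\Sigma X(x_n)\to\Sigma Y(x_n)$ by the cokernel of $X(x_n)\to Y(x_n)$. Hence $\hT_\W$ is closed, and Proposition \ref{Wprop} applies.
\end{proof}

For $\V=\mathcal R_+$, Neeman calls a module {\em compactly supported} if, for some $\varepsilon>0$, it inverts all morphisms of norm less than $\varepsilon$.

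\begin{corollary}\label{Neemancor}
For every $\mathcal R_+$-normed triangulated category $\T$, the compactly supported objects of $\hT$ form a triangulated category $\mathfrak S(\T)$, whose distinguished triangles are the Cauchy triangles.
\end{corollary}

\begin{proof}
The subcategory is closed, by Facts \ref{normfacts}(4) and the five lemma. Its objects take Cauchy sequences to eventually constant towers, so Proposition \ref{Wprop} applies.
\end{proof}

For good metrics, Corollary \ref{Neemancor} is the theorem of Neeman \cite{Neeman18,Neeman20}. With the class of Examples \ref{Wexamples}(2), Theorem \ref{Wtheorem} may also reach the entire completion. For Krause's norm, every value of a module in $\hT$ is a hom-module of $\T$. If these are artinian, then $\hT_\W=\hT$, and Krause's theorem holds with no enhancement.

\section{Completing triangulated persistence categories}

For an archimedean norm there may be no non-zero compactly supported modules in $\hT$, since a long morphism can be a composite of short ones. Theorem \ref{main} nevertheless produces a completion in which all of $\T$ is dense.

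\begin{definition}
A {\em flow} on $\T$ is a strict action $(S_r)_{r\in\mathbb R}$ of the additive group of reals by $R$-linear automorphisms that commute with $\Sigma$ and preserve distinguished triangles, together with natural transformations $\tau_r:1\to S_r$ for $r\geq0$ such that
\[
\tau_0=1,\qquad\tau_{r+s}=\tau_sS_r\cdot\tau_r,\qquad S_s\tau_r=\tau_rS_s,\qquad\Sigma\tau_r=\tau_r\Sigma.
\]
The flow is {\em tame} if the maps $\T(x,y)\to\T(x,S_ry)$ have artinian images for all $r>0$.
\end{definition}

The main examples are the triangulated categories $\mathcal C_0$ underlying the triangulated persistence categories of \cite{BCZ23}. Over a field, tameness says that the persistence modules $r\mapsto\T(x,S_ry)$ are q-tame. This holds, for instance, when their barcodes are finite.

A flow extends to $\Mod\T$ by $(S_rX)(t)=X(S_{-r}t)$, with $\tau_r$ given at $t$ by $X(\tau_r:S_{-r}t\to t)$. For a module $M$ and a morphism $f$ of modules we put
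\[
\|M\|=\inf\{r\geq0\mid\tau_r=0\text{ on }M\},\qquad\mu(f)=\max\{\|\ker f\|,\|\coker f\|\}.
\]
The function $\|\text{-}\|$ is invariant under $\Sigma$ and $S_r$, and $\|M\|\leq\|M'\|+\|M''\|$ holds for every exact sequence $M'\to M\to M''$. So it makes $\T$ an $\mathcal R_+$-normed triangulated category.

An {\em $r$-interleaving} of $X$ and $Y$ consists of morphisms $X\to S_rY$ and $Y\to S_rX$ whose two composites $X\to S_{2r}X$ and $Y\to S_{2r}Y$ equal $\tau_{2r}$. The infimum of all $r$ for which one exists is the {\em interleaving distance} $d(X,Y)$. It is a pseudometric with values in $[0,\infty]$. The following facts are familiar for persistence modules; see \cite{BL15} for (3) and \cite{CCS16} for (4).

\begin{facts}\label{flowfacts}
(1) One has $\mu(gf)\leq\mu(f)+\mu(g)$ and $\mu(\tau_r)\leq r$. Both morphisms of an $r$-interleaving satisfy $\mu\leq2r$. For $f$ in $\T$, the cone is an extension of $\Sigma\ker f$ by $\coker f$, whence $\mu(f)\leq|f|\leq2\mu(f)$.

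(2) If $Y=\colim Y_n$, then $\mu(Y_m\to Y)\leq\sup_{n\geq m}\mu(Y_m\to Y_n)$, by exactness of the colimit.

(3) Every $f:X\to Y$ satisfies $d(X,Y)\leq2\mu(f)$. Indeed, for $r>\mu(f)$ the morphism $\tau_r$ on $Y$ lands in $S_r\im f$, and $\tau_r$ on $X$ factors through $\im f$. Together they give $g:Y\to S_{2r}X$ with $gf=\tau_{2r}$ and $S_{2r}f\cdot g=\tau_{2r}$. So $(\tau_{2r}f,g)$ is a $2r$-interleaving.

(4) Put $X_!=\colim_{r\downarrow0}S_{-r}X$, and call $X$ {\em continuous} if the canonical morphism $\iota_X:X_!\to X$ is invertible. The functor $(-)_!$ is exact and commutes with colimits, with $\Sigma$ and with $S_r$. By cofinality, both $\iota_{X_!}$ and $(\iota_X)_!$ are invertible. Hence $(-)_!$ is a coreflection onto the continuous modules. By (1)--(3), $S_{-r}X$ has distance at most $2r$ from both $X$ and $X_!$, so $d(X_!,X)=0$.
\end{facts}

We let $\oT$ be the full subcategory of those continuous modules $X$ with $\inf_{x\in\T}d(x,X)=0$.

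\begin{lemma}\label{flowlemma}
The category $\oT$ consists of the continuous objects of $\hT$, and it is closed. Each of its objects is the colimit of a Cauchy sequence $(y_n)$ in which every $y_n\to y_{n+1}$ factors through $\tau_r:y_n\to S_ry_n$ for some $r>0$.
\end{lemma}

\begin{proof}
If $X$ is the colimit of a Cauchy sequence $(x_n)$, then $d(x_n,X)\to0$ by Facts \ref{flowfacts}(1)--(3).

Conversely, let $X\in\oT$. Put $\varepsilon_n=4^{-n}$ and choose an $\varepsilon_n$-interleaving of $X$ with an object $x_n$ of $\T$. With $y_n=S_{-2\varepsilon_n}x_n$, it gives a factorization $S_{-3\varepsilon_n}X\to y_n\to S_{-\varepsilon_n}X$ of $\tau_{2\varepsilon_n}$. The composites
\[
y_n\longrightarrow S_{-\varepsilon_n}X\xrightarrow{\;\tau_{\varepsilon_{n+1}}\;}S_{-3\varepsilon_{n+1}}X\longrightarrow y_{n+1}
\]
define a sequence in $\T$ with colimit $X_!\cong X$. They satisfy $\mu\leq3\varepsilon_n$, so the sequence is Cauchy. By naturality, they factor through $\tau_{\varepsilon_{n+1}}$ on $y_n$.

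Finally, $\oT$ is closed by the exactness of $(-)_!$ and the five lemma.
\end{proof}

\begin{theorem}\label{flowtheorem}
Let $\T$ be a triangulated category with a tame flow. Then the Cauchy triangles make $\oT$ a triangulated category with a flow, and the functor
\[
\T\longrightarrow\oT,\qquad x\longmapsto x_!,
\]
is exact. For the interleaving distance, this functor is an isometry with dense image, and $\oT$ is complete. Moreover, $\oT(x_!,y_!)\cong\lim_{r\downarrow0}\T(x,S_ry)$.
\end{theorem}

\begin{proof}
Let $Y\in\oT$ and $r>0$. Choose an $r/3$-interleaving of $Y$ with some $y\in\T$. Then $\tau_r$ on $Y$ factors through $\tau_{r/3}$ on $S_{r/3}y$, so all its components have artinian images. For a sequence $(y_n)$ as in Lemma \ref{flowlemma}, each map $Y(y_{n+1})\to Y(y_n)$ factors through such a component. The tower $(Y(y_n))$ is therefore essentially artinian, and $\oT$ is triangulated by Proposition \ref{Wprop}. The functors $S_r$ clearly preserve $\oT$ and its Cauchy triangles.

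For a distinguished triangle $\delta$ of $\T$, the triangle $\delta_!=\colim_nS_{-1/n}\delta$ is Cauchy, since $|\tau_r|\leq2r$. So $x\mapsto x_!$ is exact. It is an isometry with dense image because $d(x_!,x)=0$. The formula for the morphisms follows from $\Hom(x_!,y_!)\cong\Hom(x_!,y)$.

It remains to prove completeness. Given a $d$-Cauchy sequence of objects $X_n$ of $\oT$, we may assume that $X_n$ and $X_{n+1}$ are $2^{-n}$-interleaved. With $Y_n=S_{-2^{1-n}}X_n$ we obtain morphisms $Y_n\to Y_{n+1}$ with $\mu\leq2^{1-n}$. Their colimit $Y$ is continuous, and $d(X_n,Y)\to0$ by Facts \ref{flowfacts}(1)--(3). In particular $Y\in\oT$.
\end{proof}

Thus $\T$ is a dense full triangulated subcategory of $\oT$ whenever its persistence modules of morphisms are right continuous. This is the case for finite barcodes with bars of the form $[a,b)$. By Corollary \ref{comparison}, if an enhancement of $\T$ is used to triangulate $\oT$, the outcome does not depend on the enhancement.

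\begin{example}\label{nontame}
Tameness cannot be omitted. Let $A=K[t^r\mid r\in\mathbb R_{\geq0}]$ be the monoid algebra over a field $K$, and let $\T$ be the category of perfect complexes over $A$, with $S_r=1$ and $\tau_r=t^r$. Then $\oT(A_!,y_!)$ consists of the families $(a_r)_{r>0}$ in $H^0(y)$ with $a_{r+s}=t^sa_r$. For $y=A$ these are the families $(t^ra)_r$ with $a\in A$, and for $y=\Sigma A$ there is only the zero family. For $y=A/tA$ we have the family
\[
a_r=\sum_{1\leq n<1/r}t^{\,r+1-1/n}.
\]
Its number of terms is unbounded, so it does not come from an element of $A$. Hence $\oT(A_!,-)$ is not exact on the image of the triangle $A\xrightarrow{t}A\to A/tA\to\Sigma A$, and no triangulation of $\oT$ makes $x\mapsto x_!$ exact.
\end{example}

\section{Appendix: The norm of the completion}

Let $\V=\mathcal R_+$. The normed colimit of a Cauchy sequence $(y_n)$ of representables, in the sense of \cite{CHT}, is its colimit $Y$, with $c\in Y(t)$ normed by
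\[
|c|=\liminf_n\,\inf\{|a|\mid a:t\to y_n\text{ represents }c\}.
\]
A morphism $u:X\to Y$ of such colimits has norm $|u|=\limsup_m|u\gamma_m|$, where $(\gamma_m:x_m\to X)$ is the colimit cocone \cite[Sections 5 and 9]{CHT}. By the Cauchy condition, the lower and the upper limit in these formulas are limits. So neither norm changes when we pass to subsequences.

\begin{proposition}
Let the $\mathcal R_+$-norm of $\T$ be thick. Then $|u|=\lim_n|u_n|$ for every presentation $(u_n)$ of $u$ by Cauchy sequences, and this value depends only on the morphism $u$ of modules. If $\hT$ satisfies \PP2, it is thereby an $\mathcal R_+$-normed triangulated category, and the inclusion $\T\to\hT$ is exact and preserves norms.
\end{proposition}

\begin{proof}
For composable $a$ and $b$ in $\T$, the octahedral axiom gives
\[
|ba|\leq|a|+|b|\qquad\text{and}\qquad|a|\leq|ba|+|\Sigma^{-1}b|.
\]
Write $g_{m,n}$ for the connecting morphisms of $(y_n)$. Any representative $a:x_m\to y_n$ of $u\gamma_m$ with $n\geq m$ satisfies $g_{n,l}a=g_{m,l}u_m$ for some $l$. Hence each of $|a|$ and $|u_m|$ exceeds the other by at most
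\[
\sup_{j\geq i\geq m}|g_{i,j}|+\sup_{j\geq i\geq m}|\Sigma^{-1}g_{i,j}|.
\]
This bound tends to $0$, which proves $|u|=\lim_m|u_m|$.

By Proposition \ref{cones} we may assume that the cones $z_n$ of the $u_n$ form a Cauchy sequence $(h_{m,n})$. If $u$ is invertible, then $\colim z_n=0$. So for each $m$ we have $h_{m,n}=0$ for all large $n$, and then $|u_n|=\|z_n\|\leq\|z_n\oplus\Sigma z_m\|=|h_{m,n}|$. Thus $|u|=0$. Applied to identity morphisms, this shows that $|u|$ is independent of the chosen sequences.

For a Cauchy triangle on $u$ with third vertex $Z$ we now get $|u|=\lim\|z_n\|=|0\to Z|$, which is (N1). Condition (N2) passes to the limit in the form given in Facts \ref{normfacts}(4).
\end{proof}

\section{Appendix: Condition \PP0 vs.\ Condition \PP1}

We show that Krause's condition alone does not make the Cauchy triangles a triangulation. Let $\T$ be the stable category of finite modules over $\mathbb F_2[x]/(x^6)$, with all sequences Cauchy. Then $\Mod\T$ is the category of modules over the preprojective algebra $\Lambda$ of type $A_5$. This algebra is finite-dimensional and of infinite representation type (see \cite{GLS05}).

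{\em Condition \PP0 holds for $\hT$.} An object $X=\colim x_n$ of $\hT$ is a flat $\Lambda$-module and hence projective. Therefore $\limone Y(x_n)\cong\mathrm{Ext}^1_\Lambda(X,Y)=0$.

{\em Condition \PP1 fails for $\hT$.} Since $\Lambda$ has infinite representation type, a theorem of Auslander \cite{Auslander76} provides a sequence $M_0\to M_1\to\cdots$ of non-isomorphisms between finite indecomposable modules whose composites $f_{0,m}$ are all non-zero. Lift it to a sequence of finite projective presentations $u_n$, and put $u'=\bigoplus_nu_n$ and $N=\bigoplus_nM_n$. Then $u'$ is a morphism of $\hT$, and the tower $\Hom(u_n,u')$ maps onto the tower $\Hom(M_n,N)$.

Under \PP1 the latter would be a tower of countable groups with vanishing $\limone$, and hence Mittag-Leffler \cite{Gray66}. For some $m$ and some $g:M_{m+1}\to M_m$ we would then have $f_{0,m}=gf_{m,m+1}f_{0,m}$. But $gf_{m,m+1}$ is a non-invertible endomorphism of the finite indecomposable module $M_m$, and so it is nilpotent. This forces $f_{0,m}=0$, a contradiction.

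By Theorem \ref{P1necessary}, the Cauchy triangles of this phantomless completion violate (TR3). Under \PP0 alone one must therefore make a selection among them, which is what the enhancement does in \cite{Krause20}.

\end{document}
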